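\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\ff{{\mathfrak f}}
\def\ur{{\mathrm{ur}}}
\def\ab{{\mathrm{ab}}}
\def\SSq{\boldsymbol{(\mathrm{SS})}}
\def\Loc{\boldsymbol{(\mathrm{Loc})}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
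\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Class numbers of division fields]{The maximal order of class numbers of division fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R29; Secondary 11G05, 11G10, 11R23.}
\keywords{class number; division field; elliptic curve; abelian variety;
supersingular prime; Lubin--Tate theory; Iwasawa theory}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$, and let $d_N$ and $h_N$ be the degree and
the class number of $\Q(E[N])$. Minkowski's theorem gives $\log h_N\ll d_N\log d_N$.
We prove that, for every $E$, one has $\log h_N\gg d_N/\log d_N$ for infinitely
many $N$. If $E$ has no complex multiplication, the maximal order of $\log h_N$ is
therefore $N^{4+o(1)}$, whereas the cyclotomic subfield accounts only for $N^{1+o(1)}$.
Nothing is assumed about the Mordell--Weil group. We also show that the analogue of
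Washington's theorem on non-$p$-parts of class numbers fails for every $E$ and every $p$,
and that for a positive proportion of curves the class group of $\Q(E[p^n])$ has
$2$-rank $\gg p^{3n}$ for all large prime powers $p^n$.
The method applies to abelian varieties with suitable supersingular reductions.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Class numbers of cyclotomic fields are well understood in several respects.
The logarithm of the class number of $\Q(\mu_N)$ is $N^{1+o(1)}$.
In a tower $\Q(\mu_{N_0p^n})$, the $p$-part of the class number follows Iwasawa's
formula \cite{Iw1}, and for each prime $\ell\ne p$ the $\ell$-part is bounded, by a
theorem of Washington \cite{Wa2}.
Much less is known about the division fields of an elliptic curve $E$.
Sairaiji--Yamauchi (\cite{SY1}, \cite{SY2}) and Hiranouchi \cite{Hi} used rational
points to bound the $p$-adic valuation of the class number of $\Q(E[p^n])$ from below
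by a linear function of $n$. Garnek \cite{Ga} treated abelian varieties, and
Ohshita \cite{Oh} treated general $p$-adic representations by means of Selmer groups.
Hiranouchi--Ohshita \cite{HO} showed, under some hypotheses, that the quotient of the
class group cut out by $E[p^n]$ has valuation $2(\mu p^n+\lambda n)+O(1)$.
Here $\mu$ and $\lambda$ are the invariants of a fine Selmer group, and $\mu$ is
expected to vanish.

These results concern a small part of the class group, and they do not tell us how
large the class number of a division field can be. If $E$ has no complex multiplication
(CM), then $\Q(E[N])$ has degree about $N^4$, and the logarithm of its class number is at most
$N^{4+o(1)}$. The lower bounds known to us do not go beyond the cyclotomic
size $N^{1+o(1)}$. The Brauer--Siegel theorem does not decide the matter: for large $N$ these
fields are not CM fields, and the regulator cannot be separated from the class number.
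We prove that the exponent $4$ is attained for every such curve.

We use the following notation. Let $A$ be an abelian variety of dimension $g\ge 1$ over a
number field $K$. For $N\in\Z_{>0}$, put $K_N:=K(A[N])$ and $d_N:=[K_N:\Q]$,
and let $h_N$ be the class number of $K_N$. If $A$ has good reduction at a place $v$,
we write $\pi_v$ for the Frobenius endomorphism of the reduction.
When $K=\Q$, we consider the following condition on an odd prime number $q$.
\begin{itemize}\setlength{\leftskip}{3mm}
\item[$\SSq$] The variety $A$ has good reduction at $q$, and $\pi_q^2=-q$.
\end{itemize}
A single such prime is enough for our main result.

\begin{thm}\label{thmmain}
Let $A$ be an abelian variety over $\Q$ satisfying $\SSq$ at $q$.
Put $N=q^2(q^k+1)$. Then, for all sufficiently large odd $k$, we have
\[
\frac{d_N}{\log d_N}\ \ll\ \ord_q(h_N)\ \ll\ \log h_N\ \ll\ d_N\log d_N .
\]
\end{thm}

\begin{rem}\label{remstr}
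The last inequality holds for all $N\ge3$ (Lemma \ref{lemupper}).
The first follows from an explicit estimate, Theorem \ref{thmmainstr},
which is valid at every level $q^jM$ with $j\ge2$, $M\ge3$ and $q\nmid M$.
\end{rem}

By a theorem of Elkies \cite{El1}, every elliptic curve over $\Q$ satisfies $\SSq$ at
infinitely many primes. This gives the following unconditional statements.

\begin{cor}\label{corell}
Let $A=E$ be any elliptic curve over $\Q$. There are a prime $q$ and infinitely many
$N$ such that
\[
\log h_N\gg \frac{d_N}{\log d_N}
\qquad\text{and}\qquad
\rank_\Z E(K_N)+\dim_{\F_q}\Sha(E/K_N)[q]\gg \frac{d_N}{\log d_N}.
\]
If $E$ has no CM, these $N$ can be chosen so that
\[
N^4/\log N\ \ll\ \log h_N\ \ll\ N^4\log N .
\]
\end{cor}

The next corollary shows that Washington's theorem has no analogue for elliptic curves.

\begin{cor}\label{corwash}
Let $E$ be any elliptic curve over $\Q$, and $p$ any prime number.
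For infinitely many primes $q\ne p$, the $q$-part of the class number is unbounded
in the tower $\Q(E[q^2p^n])$. More precisely, for all large $n$,
\[
\ord_q(h_{q^2p^n})\gg
\begin{cases}
p^{3n} & (\text{if $E$ has no CM}),\\
p^{n} & (\text{if $E$ has CM}).
\end{cases}
\]
\end{cor}

For many curves the auxiliary level $q^2$ is unnecessary, and exponential growth occurs
already in the towers $\Q(A[p^n])$ considered in the works cited above.

\begin{thm}\label{thmtwist}
Let $A_0$ be an abelian variety over $\Q$ satisfying $\SSq$ at three distinct primes,
and let $A$ be its twist by a quadratic field in which these primes ramify.
Then, for every prime power $p^n\ge3$, the class group of $\Q(A[p^n])$ has $2$-rank at least
\[
\frac{d_{p^n}}{2\varphi(p^n)}-2 .
\]
In particular, for a positive proportion of elliptic curves $E$ over $\Q$, ordered by height,
there is a constant $c_E>0$ such that $\ord_2(h_{p^n})\ge c_E\,p^{3n}-2$
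for every prime power $p^n\ge 3$.
\end{thm}

Over a general number field we still obtain the optimal exponent.
We call a place $v$ of good reduction \emph{supersingular} if a positive power of
$\pi_v$ lies in $\Z$.

\begin{thm}\label{thmK}
Let $A$ be an abelian variety over a number field $K$ with infinitely many supersingular places.
Then, along an infinite sequence of $N$, both $\ord_2(h_N)$ and $\log h_N$ are $d_N^{1+o(1)}$.
This holds in particular for every elliptic curve over a number field with a real place.
\end{thm}

\begin{rem}
We do not close the gap $(\log d_N)^2$ in Theorem \ref{thmmain}.
Nor do we determine the growth of $\ord_p(h_{p^n})$ over $\Q$.
For $p=2$, Theorem \ref{thmtwist} shows that it can be exponential in $n$,
but for odd $p$ our theorems give nothing new about it.
\end{rem}

The idea of the proof is as follows. Under $\SSq$, the square of Frobenius at $q$ acts on $A[M]$
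as the scalar $-q$. Hence $q$ splits into places of degree two in the subfield $F$ of $K_M$ fixed by
this scalar, and $[K_M:F]$ can be as small as $O(\log M)$.
At each of these places, $A[q^j]$ generates a Lubin--Tate extension. As a result, the whole
ray class field of $F$ modulo $q^j$ becomes unramified over $K_{q^jM}$.
This ray class field is large, because the global units of $F$ have only half
the rank of the local units.

The ingredients have their own history. Proposition \ref{propgenus} is a form of genus
theory (Furuta \cite{Fu}; see Cornell \cite{Co} for its use in cyclotomic fields).
Combining genus theory with primes that split in a tower is Iwasawa's idea \cite{Iw2}.
It was applied to non-$p$-parts by Washington \cite{Wa1}, and to non-commutative towers
constructed for the purpose by Hajir--Maire \cite{HM} and Chakravarthy \cite{Ch}.
Habegger \cite{Ha} used the scalar Frobenius and the Lubin--Tate structure at a supersingular prime
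to bound heights in division fields. Our contribution is to show that these two local
facts force the class groups of the division fields themselves to be nearly as large as possible.

Section \ref{secpre} contains the preliminaries on class groups, and
\S\ref{secproof} contains the proof of Theorem \ref{thmmain}.
The remaining statements are proved in \S\ref{secapp}.

\subsubsection*{Notation}
Implied constants may depend on $A$, $K$ and $q$, and in Corollary \ref{corwash} also on $p$.
For a number field $F$, we write $\Cl(F)$ for its class group, $D_F$ for its discriminant, and
$r_\infty(F)$ for the number of its infinite places. The maximal unramified extension of a local
field $\mathcal K$ is $\mathcal K^{\ur}$. If $L/F$ is Galois and $w$ is a finite place of $F$,
then $L_w$ denotes the compositum $LF_w$ in $\overline{F}_w$. It is the completion of $L$ at
any place above $w$. Euler's function is denoted by $\varphi$.

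\section{Preliminaries on class groups}\label{secpre}

\subsection{A lower bound}

Let $m>1$ be a power of a prime $\ell$. For a finite abelian group $C$, let $\rk_m C$ be the
largest $r$ such that $C$ has a subgroup isomorphic to $(\Z/m\Z)^r$, or equivalently such a quotient.
This number does not increase on passing to subgroups or quotients.

\begin{lem}\label{lemrank}
Let $0\to C'\to C\to C''\to0$ be an exact sequence of finite abelian groups. Then
$\rk_mC''\ge\rk_mC-\rk_\ell C'$ and $\rk_mC'\ge\rk_mC-\rk_\ell C''$.
\end{lem}

\begin{proof}
Put $r=\rk_mC$ and $t=\rk_\ell C'$, and take a surjection $C\to(\Z/m\Z)^r$.
The image of $C'$ is generated by $t$ elements. By the theory of elementary divisors,
it lies in a free direct summand of rank at most $t$. Hence $\rk_mC''\ge r-t$.
The second inequality follows from the first by duality.
\end{proof}

\begin{prop}\label{propgenus}
Let $L/F$ be a finite Galois extension of number fields, and $\ff$ a non-zero ideal of $\cO_F$.
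Assume the following for each place $w$ dividing $\ff$.
\begin{itemize}\setlength{\leftskip}{3mm}
\item[$\Loc$] Every abelian extension of $F_w$ of exponent dividing $m$ and conductor dividing $\ff$
is contained in $L_w^{\ur}$.
\end{itemize}
Then we have
\[
\rk_m\Cl(L)\ \ge\ \rk_m(\cO_F/\ff)^\times-r_\infty(F)-\rk_\ell\Gal(L/F)^{\ab}.
\]
\end{prop}

\begin{proof}
Let $C$ be the ray class group of $F$ modulo $\ff$, with no infinite place in the modulus.
The sequence $\cO_F^\times\to(\cO_F/\ff)^\times\to C$ is exact, and $\cO_F^\times$ is generated
by $r_\infty(F)$ elements, one of them a root of unity. So Lemma \ref{lemrank} gives
\[
\rk_m(C/mC)=\rk_mC\ge\rk_m(\cO_F/\ff)^\times-r_\infty(F).
\]
Let $H/F$ be the class field with group $C/mC$. It is unramified at the infinite places and at
the places prime to $\ff$. For $w\mid\ff$, we have $H_w\subseteq L_w^{\ur}$ by $\Loc$.
Thus $HL/L$ is abelian and everywhere unramified, and
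$\Gal(HL/L)\simeq\Gal(H/H\cap L)$ is a quotient of $\Cl(L)$.
The quotient of $\Gal(H/F)$ by this subgroup is $\Gal(H\cap L/F)$, which is a quotient of
$\Gal(L/F)^{\ab}$. A second application of Lemma \ref{lemrank} finishes the proof.
\end{proof}

\begin{ex}\label{extame}
Let $m=2$. Suppose that $\ff$ is a product of $s$ distinct prime ideals of odd residue
characteristic, each of even ramification index in $L/F$.
For $w\mid \ff$, the field $F_w^{\ur}$ has a unique quadratic extension. It lies in $L_w^{\ur}$,
because the tame quotient of the inertia group is cyclic of even order.
So $\Loc$ holds, and $\rk_2(\cO_F/\ff)^\times=s$.
\end{ex}

\subsection{An upper bound}

Here $A$ and $K$ are arbitrary. The next two lemmas are standard.

\begin{lem}\label{lemweil}
We have $\mu_N\subseteq K_N$. An element of $\Gal(K_N/K)$ acting on $A[N]$ as a scalar $a$
acts on $\mu_N$ as $a^2$. In particular, if $K=\Q$ and $N\ge3$, then no complex conjugation
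acts on $A[N]$ as a scalar.
\end{lem}

\begin{proof}
Let $A^\vee$ be the dual of $A$, and let $\psi$ be a member of a basis of the non-zero free $\Z$-module
$\Hom_K(A,A^\vee)$. Since $\psi$ is not divisible by any prime $\ell$, it does not kill $A[\ell]$.
Hence $\psi(y)$ has order $N$ for some $y\in A[N]$. As the Weil pairing $e_N$ is perfect, there is
$x\in A[N]$ such that $e_N(x,\psi(y))$ generates $\mu_N$. The first two assertions follow from the
Galois equivariance of $e_N$. If a complex conjugation acted as a scalar $a$, then $a^2=1$, and
it would fix $\mu_N$. This forces $N\le2$.
\end{proof}

Thus $\varphi(N)\le d_N\le[K:\Q]N^{4g^2}$, and so
\begin{equation}\label{eqlog}
\log d_N\asymp\log N\qquad(N\ge3).
\end{equation}

\begin{lem}\label{lemupper}
For all $N\ge3$, we have $\log h_N\ll d_N\log d_N$.
\end{lem}

\begin{proof}
Put $L=K_N$ and $n=[L:K]$. Every ideal class of $L$ contains an integral ideal of norm at most $|D_L|^{1/2}$.
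The number of integral ideals of norm at most $x$ is at most $x^2\zeta_L(2)\le 2^{d_N}x^2$.
So $h_N\le2^{d_N}|D_L|$.

Let $\Delta$ be the product of the primes lying below places of bad reduction of $A$.
A place $u$ of $L$ with ramification index $e>1$ over $K$ divides $N\Delta$.
Its exponent in the different of $L/K$ is at most $e-1+\ord_u(e)$
(\cite{Se2} Chapter III \S6). Since $e\mid n$ and $e\le\ord_u(N\Delta)$, the different divides $nN\Delta$.
Therefore $|D_L|\le|D_K|^n(nN\Delta)^{d_N}$, and we conclude by (\ref{eqlog}).
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

Throughout this section, $K=\Q$ and $A$ satisfies $\SSq$ at the odd prime $q$.
We write $\Q_{q^2}$ for the unramified quadratic extension of $\Q_q$.
The following local statement is well known for $g=1$ (see \cite{Ha} \S3).
The argument of Lubin and Tate proves it in any dimension.

\begin{prop}\label{proploc}
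Let $j\ge1$. Every abelian extension of $\Q_{q^2}$ of conductor dividing $q^j$ is contained
in $\Q_q^{\ur}(A[q^j])$.
\end{prop}

\begin{proof}
Choose coordinates $X=(X_1,\dots,X_g)$ on the formal group of $A$ over $\Z_q$, and let
$P\in\Z_q[[X]]^g$ represent multiplication by $-q$. The endomorphism $\pi_q$ raises each
coordinate to the $q$-th power. So $\SSq$ gives
\[
P\equiv-qX \pmod{\deg2},\qquad P\equiv(X_1^{q^2},\dots,X_g^{q^2})\pmod q .
\]
Put $f(t)=-qt+t^{q^2}$ and $Q=(f(X_1),\dots,f(X_g))$. Then $Q$ satisfies the same two congruences.

We construct $\Phi\in\Z_q[[X]]^g$ with $\Phi\equiv X \pmod{\deg 2}$ and $Q\circ\Phi=\Phi\circ P$.
Start with $\Phi_1=X$. Suppose that $Q\circ\Phi_r-\Phi_r\circ P$ has no term of degree at most $r$,
and let $R$ be its homogeneous part of degree $r+1$. Each component $\phi$ of $\Phi_r$ satisfies
$\phi(X)^{q^2}\equiv\phi(X_1^{q^2},\dots,X_g^{q^2})\pmod q$, so $R$ is divisible by $q$.
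Adding to $\Phi_r$ a homogeneous tuple $\Psi$ of degree $r+1$ replaces $R$ by $R-(q+(-q)^{r+1})\Psi$.
We may therefore put
\[
\Phi_{r+1}:=\Phi_r+\frac{R}{q+(-q)^{r+1}}\in\Z_q[[X]]^g ,
\]
and take $\Phi=\lim_r\Phi_r$.

Let $\overline{\mathfrak m}$ be the maximal ideal of the ring of integers of $\overline{\Q}_q$.
The series $\Phi$ is invertible under composition. It induces a Galois equivariant permutation of
$\overline{\mathfrak m}^{\oplus g}$, which carries the zeros of the iterate $P^{\circ j}$ onto those of
$Q^{\circ j}$. By $\SSq$, multiplication by $q$ is purely inseparable on the reduction of $A$.
So every point of $A[q^j]$ reduces to zero, and $A[q^j]$ is the set of zeros of $P^{\circ j}$.
It follows that $\Q_{q^2}(A[q^j])$ is the splitting field of $f^{\circ j}$ over $\Q_{q^2}$.
This is the $j$-th Lubin--Tate extension for the uniformizer $-q$. By \cite{LT}, its compositum
with $\Q_q^{\ur}$ is the maximal abelian extension of $\Q_{q^2}$ of conductor dividing $q^j$.
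\end{proof}

For $M$ prime to $q$, let $k_M$ be the order of $-q$ in $(\Z/M\Z)^\times$.
The prime $q$ is unramified in $K_M$, and a Frobenius element $\sigma\in\Gal(K_M/\Q)$ acts on
$A[M]$ as $\pi_q$. Hence $\sigma^2$ is the scalar $-q$. It generates a central subgroup $Z_M$ of order $k_M$,
whose fixed field we denote by $F_M$.

\begin{prop}\label{propglob}
Let $M\ge3$ be prime to $q$. Then $F_M$ is a totally imaginary Galois extension of $\Q$ of degree
$d_M/k_M$, and its completion at every place above $q$ is $\Q_{q^2}$.
\end{prop}

\begin{proof}
The extension is Galois because $Z_M$ is central, and totally imaginary by Lemma \ref{lemweil}.
Since $\sigma^2\in Z_M$, it remains to see that $\sigma\notin Z_M$.
If $\sigma$ were a scalar $a$, then $a^2\equiv-q \pmod M$. On the other hand, $\sigma$ acts on $\mu_M$ as $q$, so
Lemma \ref{lemweil} would give $a^2\equiv q\pmod M$. This is impossible for $M\ge3$.
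\end{proof}

We can now prove the estimate announced in Remark \ref{remstr}.

\begin{thm}\label{thmmainstr}
Let $j\ge2$, and let $M\ge3$ be prime to $q$. Then $\Cl(K_{q^jM})$ contains a subgroup isomorphic to
$(\Z/q^{j-1}\Z)^r$ with
\[
r\ \ge\ \frac{d_M}{2k_M}-6g^2 .
\]
\end{thm}

\begin{proof}
We apply Proposition \ref{propgenus} with
\[
L=K_{q^jM},\qquad F=F_M,\qquad \ff=q^j\cO_F,\qquad m=q^{j-1}.
\]
For $w\mid q$, we have $F_w=\Q_{q^2}$ by Proposition \ref{propglob}, and $L_w^{\ur}$ contains
$\Q_q^{\ur}(A[q^j])$. So $\Loc$ holds by Proposition \ref{proploc}.

Since $q$ is odd and unramified in $F$, the $q$-adic logarithm identifies the Sylow $q$-subgroup of
$(\cO_F/q^j)^\times$ with $q\cO_F/q^j\cO_F$. Hence $\rk_m(\cO_F/\ff)^\times=[F:\Q]$.
Since $F$ is totally imaginary, $r_\infty(F)=[F:\Q]/2$.

It remains to bound $\rk_q\Gal(L/F)^{\ab}$. The group $\Gal(L/F)$ is an extension of the cyclic group
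$Z_M$ by $\Gal(L/K_M)$, and the latter embeds in $\GL_{2g}(\Z/q^j\Z)$.
Let $U$ be a Sylow $q$-subgroup of $\Gal(L/K_M)$. Its image in $\GL_{2g}(\F_q)$ has order at most
$q^{g(2g-1)}$. The kernel of $U\to\GL_{2g}(\F_q)$ is generated by $4g^2$ elements, because this is true,
topologically, of every closed subgroup of $1+qM_{2g}(\Z_q)$ (\cite{DDMS} Theorem 5.2). Therefore
\[
\rk_q\Gal(L/F)^{\ab}\le1+g(2g-1)+4g^2\le6g^2 .
\]
Proposition \ref{propgenus} now gives $\rk_m\Cl(L)\ge[F:\Q]/2-6g^2$, and $[F:\Q]=d_M/k_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $k$ be odd, and put $M=q^k+1$ and $N=q^2M$. Then $(-q)^k\equiv1\pmod M$, so
$k_M\le k\ll\log d_N$ by (\ref{eqlog}). We also have $d_N\le q^{8g^2}d_M$.
Theorem \ref{thmmainstr} with $j=2$ gives, for large $k$,
\begin{equation}\label{eqmain}
\ord_q(h_N)\ \ge\ \rk_q\Cl(K_N)\ \ge\ \frac{d_N}{2q^{8g^2}k}-6g^2\ \gg\ \frac{d_N}{\log d_N}.
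\end{equation}
The middle inequality of the theorem is trivial, and the last is Lemma \ref{lemupper}.
\end{proof}

\begin{rem}
Let us compare Theorem \ref{thmmainstr} with \cite{Oh} Corollary 1.3. Fix $M$, take $K_M$ as the base field,
and let $j$ grow. We obtain a lower bound for $\ord_q(h_{q^jM})$ which is linear in $j$, with
slope $d_M/(2k_M)-6g^2$. The slope in \cite{Oh} is positive only if
$\rank_\Z A(K_M)>g\,d_M$. The two methods see different quotients of the class group.
The one in \cite{Oh} is built from copies of $A[q]$, while $\Gal(K_{q^jM}/F_M)$ acts trivially on ours.
\end{rem}

\begin{ex}
Condition $\SSq$ occurs in every dimension. Let $q\equiv-1\pmod{4g+2}$, and let $f\in\Z[x]$ be monic
with $f\equiv x^{2g+1}+1\pmod q$. The reduction of the curve $y^2=f(x)$ is a quotient of the Hermitian curve
$y^{q+1}=x^{q+1}+1$, which is maximal over $\F_{q^2}$. So the Jacobian of $y^2=f(x)$ satisfies $\SSq$ at $q$.
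\end{ex}

\section{Application to elliptic curves and abelian varieties}\label{secapp}

\subsection{Elliptic curves over $\Q$}

Let $E$ be an elliptic curve over $\Q$. It has infinitely many supersingular primes $q$ by \cite{El1}.
If such a prime is at least $5$, then $\pi_q$ has trace zero by Hasse's bound, and $\SSq$ holds.
If $E$ has no CM, then Serre's open image theorem \cite{Se1} gives
\begin{equation}\label{eqserre}
d_N\asymp\#\GL_2(\Z/N\Z)\asymp N^3\varphi(N).
\end{equation}

\begin{proof}[Proof of Corollary \ref{corell}]
Fix $q$ satisfying $\SSq$, and let $N=q^2(q^k+1)$, where $k$ is a large prime.
The first inequality is part of Theorem \ref{thmmain}.

A prime factor of $q^k+1$ either divides $q+1$ or is congruent to $1$ modulo $k$.
There are $O(k)$ prime factors of the second kind, so the sum of their reciprocals is bounded.
Hence $\varphi(N)\gg N$. If $E$ has no CM, then $d_N\asymp N^4$ by (\ref{eqserre}), and the last assertion follows.

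It remains to bound the $q$-Selmer group of $E$ over $L=K_N$, whose dimension is
$\rank_\Z E(L)+2+\dim_{\F_q}\Sha(E/L)[q]$.
Let $B$ be the set of places of $L$ at which $E$ has bad reduction.
Since $E[q]\subseteq E(L)$, the elements of $\Hom(\Cl(L),E[q])$ are everywhere unramified classes in $H^1(L,E[q])$.
At a finite place $u\notin B$, an unramified class satisfies the Selmer condition, because
$H^1(L_u^{\ur}/L_u,E(L_u^{\ur}))=0$ (\cite{Mi} Chapter I Proposition 3.8).
The infinite places are complex. A homomorphism which kills the classes of the places in $B$ is locally trivial at those places.
So the Selmer group has dimension at least $2(\rk_q\Cl(L)-\#B)$.

Let $u\in B$ lie above the prime $\ell$, with ramification index $e_u$ over $\Q$.
Then $\ell\ne q$. Since $E[q]\subseteq E(L)$ and $q\ge3$, Raynaud's criterion
(\cite{SGA} Expos\'e IX Proposition 4.7) shows that the reduction at $u$ is multiplicative.
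Over $L_u^{\ur}$, the curve $E$ is thus a Tate curve whose parameter has valuation $-e_u\ord_\ell j(E)>0$.
This parameter is an $N$-th power, since $E[N]\subseteq E(L)$. Hence $e_u\gg N$, and $\#B\ll d_N/N$.
The assertion follows from (\ref{eqmain}) and (\ref{eqlog}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corwash}]
Let $q\ne p$ satisfy $\SSq$. Apply Theorem \ref{thmmainstr} with $j=2$ and $M=p^n\ge3$.
Since $k_M\le p^n$, we get $\ord_q(h_{q^2p^n})\ge d_{p^n}/(2p^n)-6$.
The $p$-adic Lie group $\Gal(\Q(E[p^\infty])/\Q)$ has dimension $4$ if $E$ has no CM, and dimension $2$ otherwise.
Accordingly $d_{p^n}\gg p^{4n}$ or $d_{p^n}\gg p^{2n}$.
\end{proof}

\begin{rem}
Let $E$ have no CM. Since $k_M\le\varphi(M)$, Theorem \ref{thmmainstr} and (\ref{eqserre}) also give $\log h_N\gg N^3$
for all large $N$ with $\ord_q(N)=2$. These $N$ have positive density.
\end{rem}

\begin{ex}
The curve $E\colon y^2+xy+y=x^3-x^2-x$ has discriminant $17$ and Mordell--Weil rank $0$.
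It has four points over $\F_3$, so $\SSq$ holds at $q=3$. Take $M=61$, which divides $3^5+1$; then $k_M=5$.
Since $E$ is semistable, \cite{Ma} Theorem 4 gives $d_{61}=\#\GL_2(\F_{61})=13615200$.
Hence the class group of $\Q(E[549])$ has $3$-rank at least $1361514$.
\end{ex}

\subsection{Prime power levels}

\begin{proof}[Proof of Theorem \ref{thmtwist}]
Put $N=p^n\ge3$ and $L=\Q(A[N])$. Let $Z$ be the group of all scalars in $\Gal(L/\Q)$, and $F$ its fixed field.
Then $F/\Q$ is Galois of degree at least $d_N/\varphi(N)$, and $F$ is totally imaginary by Lemma \ref{lemweil}.
Since $Z\subseteq(\Z/p^n\Z)^\times$, we have $\rk_2Z\le2$.

Two of the three given primes, say $q_1$ and $q_2$, differ from $p$.
The inertia group at $q_i$ acts on $A[N]$ through the twisting character, so its image is the subgroup $\{\pm1\}$ of $Z$,
of order two. The square of any Frobenius element at $q_i$ acts as $-q_i$.
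Thus $q_i$ is unramified in $F$ with residue degree at most two, and every place of $F$ above $q_i$ has
ramification index two in $L$. The ideal $\ff=q_1q_2\cO_F$ is therefore as in Example \ref{extame}, with
$s\ge[F:\Q]$. By Proposition \ref{propgenus},
\[
\rk_2\Cl(L)\ \ge\ [F:\Q]-\frac{[F:\Q]}{2}-2\ \ge\ \frac{d_N}{2\varphi(N)}-2 .
\]

For the last assertion, consider the curves $E\colon y^2=x^3+ax+b$ with $a,b\in\Z$ such that
\[
\ord_q(a)\ge3\quad\text{and}\quad\ord_q(b)=3\qquad\text{for }q=5,11,17 .
\]
These are congruence conditions compatible with minimality of the pair $(a,b)$. They hold for a positive proportion of all curves
ordered by height, and the CM curves have density zero. Such a curve is the twist by $\Q(\sqrt{935})$ of
$y^2=x^3+935^{-2}ax+935^{-3}b$. Modulo each of the three primes, the latter curve becomes $y^2=x^3+b'$ with $b'\ne0$.
This curve has $q+1$ points, because $q\equiv2\pmod3$. So the first assertion applies to $E$, and we conclude by (\ref{eqserre}).
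\end{proof}

\subsection{General base fields}

Over a number field we use several supersingular places, and we need levels $M$ modulo which several integers
have small order at once. Let $\lambda(M)$ be the exponent of $(\Z/M\Z)^\times$.

\begin{lem}\label{lemcarm}
Let $N_0$ be an odd positive integer. There is an infinite sequence of integers $M$ prime to $N_0$ along which
$\lambda(M)=M^{o(1)}$.
\end{lem}

\begin{proof}
By \cite{EPS} Theorem 1, there is a constant $c$ such that $\lambda(n)\le(\log n)^{c\log\log\log n}$ for infinitely many $n$.
Let $M$ be the largest divisor of such an $n$ which is prime to $N_0$. If $\ell$ is an odd prime and $\ell^a\mid n$ with $a\ge1$, then
$\ell^{a-1}\mid\lambda(n)$. Hence $n/M\le N_0\lambda(n)$, and $M=n^{1-o(1)}$. Finally, $\lambda(M)$ divides $\lambda(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
Let $e$ be the least common multiple of the integers $t$ with $\varphi(t)\le2g$.
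Let $v$ be a supersingular place, of norm $Nv$. Then $\pi_v$ is semisimple, and for each of its eigenvalues $\alpha$,
the number $\alpha^2/Nv$ is a root of unity of degree at most $2g$ over $\Q$. Hence $\pi_v^{2e}=(Nv)^e$.

Fix a set $S$ of $s:=2e([K:\Q]+1)$ supersingular places, each unramified over $\Q$ and of odd residue characteristic $q_v$.
Let $N_0$ be the least common multiple of the $q_v$. Let $M$ run through the sequence of Lemma \ref{lemcarm},
and put $N=N_0M$ and $L=K_N$.

The scalars $(Nv)^e$ with $v\in S$ belong to $\Gal(K_M/K)$. They generate a central subgroup $Z$ of order at most
$\lambda(M)^s$. Let $F$ be its fixed field. Each $v\in S$ is unramified in $F$, with residue degree at most $2e$.
So the number of places $w$ of $F$ above $S$ is at least
\[
\frac{s[F:K]}{2e}=[F:\Q]+[F:K].
\]
For such a place $w\mid v$, the field $F_w$ is unramified over $\Q_{q_v}$, whereas $L$ contains $\mu_{q_v}$ by Lemma \ref{lemweil}.
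Hence $w$ has even ramification index in $L/F$, and the product $\ff$ of these places is as in Example \ref{extame}.

The group $\Gal(L/F)$ is an extension of $Z$ by a subgroup of $\GL_{2g}(\Z/N_0\Z)$, so the number of its generators is bounded
independently of $M$. Since $r_\infty(F)\le[F:\Q]$, Proposition \ref{propgenus} gives
\[
\rk_2\Cl(L)\ \ge\ [F:K]-O(1)\ \ge\ \frac{d_M}{[K:\Q]\,\lambda(M)^s}-O(1).
\]
We have $d_M\asymp d_N$, and $\lambda(M)^s=d_N^{o(1)}$ by (\ref{eqlog}). Hence $\ord_2(h_N)\ge d_N^{1-o(1)}$,
and Lemma \ref{lemupper} provides the matching upper bound.
Finally, an elliptic curve over a number field with a real place has infinitely many supersingular places by \cite{El2}.
\end{proof}

\end{document}
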